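\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\s}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathbb{P}}
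\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}

\title[Galvin's property without interleaved collapses]{The global failure of Galvin's property without interleaved collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou, Garti and Poveda showed, starting from a supercompact cardinal, that Galvin's property can fail at the successors of all singular cardinals at once. We give a short proof in which ordinary Radin forcing is followed by an ordinary product of collapses. It needs neither guiding generics nor a new Prikry lemma, and it makes the property fail at every $\aleph_{2\cdot\xi+1}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Galvin discovered that if $\mu=\mu^{<\mu}$ is uncountable, then among any $\mu^+$ clubs in $\mu$ there are $\mu$ whose intersection is a club \cite{BHM}. This conclusion is known as \emph{Galvin's property at $\mu$}. It holds at $\kappa^+$ whenever $2^\kappa=\kappa^+$. Abraham and Shelah \cite{AS} showed that for regular $\kappa$ it can be forced to fail at $\kappa^+$. Their method does not apply to singular $\kappa$, where large cardinals enter the picture. That case was settled in \cite[Theorem~3.3]{BGP}, for all singular cardinals together.

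\begin{theorem*}[Benhamou--Garti--Poveda]
Relative to a supercompact cardinal, it is consistent that Galvin's property fails at the successor of every limit cardinal, and even at $\aleph_{4\cdot\xi+1}$ for every ordinal $\xi$.
\end{theorem*}

It is easy to get the failure at $\alpha^+$ for all $\alpha$ in a club $C$ of an inaccessible cardinal: apply the Abraham--Shelah forcing to an indestructibly supercompact cardinal, and then add a Radin club. The difficulty is to remove the singular cardinals that lie between successive points of $C$. In \cite{BGP} the collapses are built into the Radin forcing, in the tradition of \cite{FW,Cum92}. This has two costs. One must construct a guiding generic, which is done by lifting three embeddings through an additional Easton iteration \cite[Lemma~3.4]{BGP}. One must also develop the theory of the modified Radin forcing, including its Prikry lemma \cite[\S2.3]{BGP}.

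The alternative of collapsing afterwards is considered in \cite[\S3.2]{BGP} and set aside, because the collapses below a singular $\alpha\in C$ are not $\alpha^+$-cc. The danger is real. By a result of Shelah, a full product of Cohen forcings along a sequence cofinal in a strong limit $\alpha$ of countable cofinality collapses $2^\alpha$ to $\alpha^+$ if the sequence carries a scale of length $\alpha^+$ (see \cite{GMo}). This restores Galvin's property.

\begin{question*}
Can the Radin club be chosen so that it is safe to collapse afterwards?
\end{question*}

We show that it can. The proof that results is shorter and gives more.

\begin{maintheorem}
Let $\kappa$ be supercompact. In some forcing extension $\kappa$ is inaccessible, every limit cardinal below $\kappa$ is a strong limit, and Galvin's property fails at $\aleph_{2\cdot\xi+1}$ for every $\xi<\kappa$.
\end{maintheorem}

We have $4\cdot\xi=2\cdot(2\cdot\xi)$, and $2\cdot\xi=\xi$ when $\xi$ is zero or a limit. So $V_\kappa$ of this extension is a model of \textsf{ZFC} satisfying both assertions of the theorem of Benhamou, Garti and Poveda. We keep their large cardinal hypothesis. For successors of singular cardinals it was later lowered to a $(\kappa+3)$-strong cardinal \cite{BGGP}, and we do not reprove that refinement.

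\smallskip

The idea is to look at the product of the collapses below $\alpha$ \emph{modulo bounded sets}. If this reduced product adds no $\alpha^+$-sequences, then what remains of the product is $\alpha^+$-cc, and the failure at $\alpha^+$ survives (\S\ref{sec:collapse}). In a Radin extension the reduced product is governed by a ground model ultraproduct of closed posets (\S\ref{sec:reduced}). So all we need is a normal measure on $\kappa$ for which such ultraproducts are $\kappa^{++}$-closed. We obtain one by adding Cohen functions and changing one value of the image of each under a supercompactness embedding (\S\ref{sec:ample}).

Several ingredients are borrowed. Changing the values of a Cohen generic goes back to Woodin. Using this to control a normal ultrapower is an idea of Gitik and Sharon \cite{GS}, which is also applied in \cite{BGP}. Our recursion resembles Canjar's constructions of ultrafilters on $\omega$ from Cohen reals \cite{Can}. The splitting of a product into a reduced product and a quotient with a good chain condition appears, for instance, in \cite[Lemma~3.1]{GMo}. Lemma~\ref{lem:names} is a variant of a known representation of sets in Radin extensions \cite[\S2.2]{BZ}, and the posets of names in Lemma~\ref{lem:dist} are Laver's term forcings (see \cite{Cum10}). Collapses are performed after Radin forcing in \cite{CFG,GMi}, where no failure of the Singular Cardinal Hypothesis has to be preserved. The new point is the distributivity of the reduced product.

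\smallskip

Section~\ref{sec:prelim} states the results we quote. These are Laver's indestructibility theorem, the Abraham--Shelah theorem and the basic theory of ordinary Radin forcing. No result of \cite{BGP} is assumed. Section~\ref{sec:main} contains the proof, and Section~\ref{sec:open} lists two questions. As in \cite{BGP}, $p\leq q$ means that $q$ is the stronger condition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
For a set of ordinals $C$ with no maximum, $\acc(C)$ is the set of its limit points below $\sup C$. For $\alpha\in C$ we write $\alpha'$ for the next element of $C$.

Posets are allowed to be preorders. A poset is \emph{$\theta$-closed} if increasing sequences of length less than $\theta$ have upper bounds. It is \emph{$\theta$-distributive} if any intersection of fewer than $\theta$ dense open sets is dense. The poset $\Col(\theta,\nu)$ consists of the functions from ordinals below $\theta$ into $\nu$, and $\Add(\kappa,\lambda)$ consists of the partial functions from $\lambda\times\kappa$ to $\kappa$ of size less than $\kappa$. Both are ordered by inclusion.

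\subsection{Clubs and Galvin's property}
Let $\mu$ be regular and uncountable, and let $\mathscr{D}_\mu$ be its club filter.

\begin{definition}
\emph{Galvin's property at $\mu$}, or $\Gal(\mathscr{D}_\mu,\mu,\mu^+)$, says that every subfamily of $\mathscr{D}_\mu$ of size $\mu^+$ has $\mu$ members whose intersection is in $\mathscr{D}_\mu$.
\end{definition}

The property fails exactly when there is a \emph{witness}: a sequence $\langle E_\eta\mid\eta<\mu^+\rangle$ of clubs in $\mu$ such that each club is contained in $E_\eta$ for fewer than $\mu$ indices $\eta$. The next observation is essentially \cite[Lemma~3.1]{BGP}.

\begin{lemma}\label{lem:preserve}
A poset that is $\mu$-cc or $\mu^+$-distributive preserves the regularity of $\mu$ and of $\mu^+$, and it preserves witnesses at $\mu$.
\end{lemma}

\begin{proof}
The first assertion is standard. In both cases every new club in $\mu$ contains an old club, and the old club is contained in fewer than $\mu$ of the $E_\eta$.
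\end{proof}

\subsection{Forcing preliminaries}

\begin{fact}[Laver \cite{Lav}]\label{fact:laver}
If $\kappa$ is supercompact, then in some forcing extension $\kappa$ is supercompact and remains so after any $\kappa$-directed-closed forcing.
\end{fact}

\begin{fact}[Abraham--Shelah {\cite[\S1]{AS}}]\label{fact:AS}
Suppose that $\kappa$ is inaccessible, $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. Then some $\kappa$-directed-closed poset preserves cardinals, preserves $2^{\kappa^+}=\kappa^{++}$, and forces Galvin's property to fail at $\kappa^+$.
\end{fact}

These two facts are also the starting point of \cite{BGP}. The second is usually quoted under the full \textsf{GCH}. Appendix~\ref{app} confirms that the two instances above suffice.

We also recall how projections work (see \cite{Cum10}). Suppose that $\pi\colon\PP\to\PP^*$ is order preserving and onto, and that whenever $\pi(p)\leq r$ there is $q\geq p$ with $r\leq\pi(q)$. If $H\s\PP$ is generic, then $\pi[H]$ generates a generic $H^*\s\PP^*$, and $H$ is generic over $V[H^*]$ for the suborder $\pi^{-1}[H^*]$ of $\PP$.

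\subsection{Radin forcing}
Everything in this subsection is standard. It is due to Radin \cite{Rad} and Mitchell \cite{Mit}. Proofs are in \cite[\S5.1]{Git}, and there is a summary in \cite[\S2.2]{CFG}.

An elementary embedding $j\colon V\to M$ with critical point $\kappa$ determines a sequence $u_j$ by
\[
u_j(0)=\kappa,\qquad u_j(\xi)=\{X\s V_\kappa\mid u_j\rest\xi\in j(X)\}\quad(\xi>0),
\]
for as long as $u_j\rest\xi\in M$. We only need short sequences. Let $\mathcal{U}_0$ consist of the sequences $\langle\nu\rangle$ with $\nu$ inaccessible and the sequences $u_j\rest\xi$ with $1<\xi\leq\crit(j)^+$. Let $\mathcal{U}_{n+1}$ consist of the members of $\mathcal{U}_n$ all of whose measures concentrate on $\mathcal{U}_n$. A \emph{measure sequence} is a member of $\bigcap_n\mathcal{U}_n$. For such a sequence $u$, put $\kappa_u=u(0)$, and let $S_u$ be the set of measure sequences $w$ with $\kappa_w<\kappa_u$.

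If $\len(u)=1$, put $\F_u=\{\emptyset\}$. Otherwise let $\F_u=\bigcap_{0<\xi<\len(u)}u(\xi)$, and let $\U_u$ be the normal measure on $\kappa_u$ that corresponds to $u(1)$. Since all the measures of $u$ come from one embedding, the $\kappa_u$-complete filter $\F_u$ has two further properties:
\begin{itemize}
\item if $X\in\U_u$, then $\{v\in S_u\mid\kappa_v\in X\}\in\F_u$;
\item if $A_x\in\F_u$ for all $x\in V_{\kappa_u}$, then $\{v\in S_u\mid\forall x\in V_{\kappa_v}\ v\in A_x\}\in\F_u$.
\end{itemize}

\begin{definition}[Radin forcing]
A condition in $\RR_u$ is a finite sequence $p=\langle(w_0,A_0),\dots,(w_n,A_n)\rangle$ such that:
\begin{enumerate}
\item the $w_i$ are measure sequences, $\kappa_{w_0}<\dots<\kappa_{w_n}$, and $w_n=u$;
\item $A_i\s S_{w_i}$ and $A_i\in\F_{w_i}$;
\item if $i>0$ and $v\in A_i$, then $\kappa_v>\kappa_{w_{i-1}}$.
\end{enumerate}
We let $p\leq q$ if each $w_i$ occurs in $q$ paired with a subset of $A_i$, and every other pair $(v,B)$ of $q$ satisfies $\{v\}\cup B\s A_i$ for some $i$. The extension is \emph{pure} if there are no other pairs.
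\end{definition}

Note that $\RR_w\in V_\nu$ for every inaccessible $\nu>\kappa_w$. Also, $\RR_w$ is $\kappa_w^+$-cc, since conditions that differ only in their last set are compatible. For $\len(u)>1$ and $\nu<\kappa_u$, let $\RR_u^{>\nu}$ be the set of extensions of $\langle(u,\{v\in S_u\mid\kappa_v>\nu\})\rangle$. The conditions in which a given $w\in S_u$ occurs form an open set isomorphic to $\RR_w\times\RR_u^{>\kappa_w}$.

For a generic $G\s\RR_u$, let $M_G$ be the set of $w\in S_u$ that occur in members of $G$. We order it by the map $w\mapsto\kappa_w$, which is injective on $M_G$, and put $C_G=\{\kappa_w\mid w\in M_G\}$. For $w\in M_G$, the factorization induces a generic filter $G\rest w$ on $\RR_w$.

\begin{fact}\label{fact:radin}
Let $u$ be a measure sequence with $\len(u)>1$, and let $G\s\RR_u$ be generic.
\begin{enumerate}
\item $\RR_u$ preserves cardinals and has the Prikry property: each statement of the forcing language is decided by some pure extension of any given condition.
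\item $C_G$ is closed and unbounded in $\kappa_u$. For $w\in M_G$, we have $\kappa_w\in\acc(C_G)$ if and only if $\len(w)>1$. The other points of $C_G$ are inaccessible in $V[G]$.
\item Each $A\in\F_u$ contains all sufficiently large $w\in M_G$.
\item If $w\in M_G$ and $\alpha=\kappa_w$, then $V[G]$ and $V[G\rest w]$ have the same sets of rank less than $\alpha'$.
\item If $\len(u)=\kappa_u^+$, then $\kappa_u$ is inaccessible in $V[G]$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:exist}
If $j\colon V\to M$ has critical point $\kappa$ and $M$ is closed under $2^\kappa$-sequences, then $u_j\rest\kappa^+$ is defined and is a measure sequence.
\end{fact}

\section{The consistency of the global failure}\label{sec:main}

We first isolate a property of a club that makes it safe to collapse its gaps. We then construct a suitable normal measure, and show that Radin forcing turns such measures into clubs with this property.

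\subsection{Collapsing the gaps of a club}\label{sec:collapse}

\begin{definition}
Let $C$ be a set of strong limit cardinals with no maximum. Put
\[
\QQ(C)=\prod_{\alpha\in C}\Col(\alpha^{++},\alpha'),
\]
with full support. Write $q\leq_\bd r$ if $q(\alpha)\s r(\alpha)$ for all sufficiently large $\alpha\in C$. The \emph{reduced product} $\QQ(C)/\bd$ is the set $\QQ(C)$ preordered by $\leq_\bd$.
\end{definition}

\begin{lemma}[Collapsing]\label{lem:collapse}
Let $\kappa$ be inaccessible, and let $C\s\kappa$ be a club whose non-limit points are inaccessible. Assume that:
\begin{enumerate}
\item[$(\aleph)$] Galvin's property fails at $\alpha^+$ for every $\alpha\in C$;
\item[$(\beth)$] $\QQ(C\cap\alpha)/\bd$ is $\alpha^{++}$-distributive for every $\alpha\in\acc(C)$.
\end{enumerate}
Then $\QQ(C)\times\Col(\omega,\min C)$ forces the conclusion of the Main Theorem.
\end{lemma}

\begin{proof}
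Throughout the proof, $\alpha^+$ and $\alpha^{++}$ are computed in the ground model $V$.

\begin{claim}\label{claim:factor}
For each $\alpha\in C$, an extension by $\QQ(C)$ is an $\alpha^{++}$-distributive extension followed by an $\alpha^+$-cc extension.
\end{claim}

\begin{proof}[Proof of claim]
Write $\QQ(C)=\LL\times\KK$, where $\LL$ is the product over $C\cap\alpha$. The factor $\KK$ is $\alpha^{++}$-closed. If $\alpha\notin\acc(C)$, then $|\LL|\leq\alpha$ and we are done.

Let $\alpha\in\acc(C)$, and let $H\times K\s\LL\times\KK$ be generic. The identity is a projection from $\LL$ to $\LL/\bd$, because if $q\leq_\bd r$ then a bounded modification of $r$ extends $q$. Let $H^*\s\LL/\bd$ be the induced generic filter. By $(\beth)$, the poset $\KK$ is still $\alpha^{++}$-closed in $V[H^*]$, so $V[H^*\times K]$ is an $\alpha^{++}$-distributive extension of $V$. Over this model, $H$ is generic for the set $H^*$ with the order of $\LL$. We check that this poset is $\alpha^+$-cc there.

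Let $\langle q_i\mid i<\alpha^+\rangle\in V[H^*\times K]$ be a sequence of members of $H^*$. It belongs to $V$. By $(\beth)$, densely many $r\in\LL/\bd$ have the property that, for every $i$, $r$ either extends $q_i$ or is incompatible with it. Choose such an $r$ in $H^*$. Then $q_i\leq_\bd r$ for all $i$, so there are $\gamma_i\in C\cap\alpha$ with $q_i(\beta)\s r(\beta)$ for all $\beta\geq\gamma_i$. Since $\alpha$ is a strong limit, there are only $\alpha$ possibilities for the pair $(\gamma_i,q_i\rest\gamma_i)$. Take $i\neq k$ with the same pair. Then $q_i\rest\gamma_i\cup r\rest[\gamma_i,\alpha)$ belongs to $H^*$ and extends both $q_i$ and $q_k$ in $\LL$.
\end{proof}

The factor $\Col(\omega,\min C)$ has size at most $\alpha$ for every $\alpha\in C$. By the claim and Lemma~\ref{lem:preserve}, in the final model $\alpha^+$ and $\alpha^{++}$ are cardinals and Galvin's property fails at $\alpha^+$.

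On the other hand, $\min C$ becomes countable and each $\alpha'$ is collapsed to $\alpha^{++}$. So the uncountable cardinals below $\kappa$ are exactly the points of $\acc(C)$ together with $\alpha^+$ and $\alpha^{++}$ for $\alpha\in C$. If $\langle\kappa_\xi\mid\xi<\kappa\rangle$ enumerates $C$, then by induction $\kappa_\xi^+$ becomes $\aleph_{2\cdot\xi+1}$ and $\kappa_\xi^{++}$ becomes $\aleph_{2\cdot\xi+2}$.

Finally, let $\alpha\in C\setminus\acc(C)$. The whole forcing is the product of an $\alpha^{++}$-closed poset and a poset of size at most $\alpha$. Hence in the final model $\cf(\kappa)>\alpha$ and $2^{|\alpha|}\leq(2^\alpha)^V<\alpha'$. It follows that $\kappa$ is inaccessible and that the points of $\acc(C)$ are strong limits.
\end{proof}

\subsection{Ample measures}\label{sec:ample}

\begin{definition}
A normal measure $\U$ on $\kappa$ is \emph{ample} if, whenever $\PP_\alpha$ is an $\alpha^{++}$-closed poset of size at most $\kappa$ for each $\alpha<\kappa$, the ultraproduct $\prod_{\alpha<\kappa}\PP_\alpha/\U$ is $\kappa^{++}$-closed.
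\end{definition}

By \L o\'s's theorem, such an ultraproduct is always $\kappa^{++}$-closed in $\mathrm{Ult}(V,\U)$. Ampleness asks that it be $\kappa^{++}$-closed in $V$. We may assume that the underlying set of each $\PP_\alpha$ is a subset of $\kappa$, so this is a first-order property of $(H(\kappa^{++}),\in,\U)$.

\begin{lemma}[Obtaining an ample measure]\label{lem:ample}
Let $\lambda=\kappa^{++}$. Suppose that $V=V_0[c]$, where $c\colon\lambda\times\kappa\to\kappa$ is $\Add(\kappa,\lambda)$-generic over $V_0$, and that in $V$ the cardinal $\kappa$ is supercompact and $2^{\kappa^+}=\lambda$. Then there is an elementary embedding of $V$ into a model closed under $\lambda$-sequences, with critical point $\kappa$, whose derived normal measure is ample.
\end{lemma}

\begin{proof}
Fix $j\colon V\to N$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda$ and ${}^\lambda N\s N$. By elementarity $N=N_0[j(c)]$, where $j$ maps $V_0$ elementarily into $N_0$ and $j(c)$ is $j(\Add(\kappa,\lambda))$-generic over $N_0$. Write $c_\eta=c(\eta,\cdot)$ and $c\rest\eta=c\rest(\eta\times\kappa)$.

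\begin{claim}
For each $x\colon\lambda\to j(\kappa)$ there is an elementary $j_x\colon V\to N$ extending $j\rest V_0$ such that $j_x(c_\eta)(\kappa)=x(\eta)$ for all $\eta<\lambda$. Moreover, the restriction of $j_x$ to $V_0[c\rest\eta]$ depends only on $x\rest\eta$.
\end{claim}

\begin{proof}[Proof of claim]
The function $s$ given by $s(j(\eta),\kappa)=x(\eta)$ belongs to $N$ and has size less than $j(\kappa)$ there. Since $V$ and $V_0$ compute the same $\Add(\kappa,\lambda)$, it is a condition in $j(\Add(\kappa,\lambda))$ and belongs to $N_0$. Let $d$ be the result of overwriting $j(c)$ with $s$. Overwriting a Cohen generic with a condition amounts to applying an automorphism from the ground model. So $d$ is generic over $N_0$ and $N_0[d]=N$.

If $p\s c$ is a condition, then the domain of $j(p)$ is contained in $j(\lambda)\times\kappa$, so $j(p)\s d$. Therefore $j_x(\dot a^c)=j(\dot a)^d$ defines an elementary embedding with $j_x(c)=d$. If $\dot a$ is an $\Add(\kappa,\eta)$-name, then $j(\dot a)^d$ depends only on $d\rest j(\eta)$, and hence only on $x\rest\eta$.
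\end{proof}

Consider the pairs $t=(\vec\PP,F)$ in which $\vec\PP=\langle\PP_\alpha\mid\alpha<\kappa\rangle$ is a sequence of posets on subsets of $\kappa$, and $F\s\prod_\alpha\PP_\alpha$ has size at most $\kappa^+$. Each pair is coded by a subset of $\kappa^+$. So there are $\lambda$ of them, and by the $\kappa^+$-cc each lies in $V_0[c\rest\eta]$ for all large $\eta<\lambda$. Choose distinct ordinals $\eta_t<\lambda$ with $t\in V_0[c\rest\eta_t]$.

Define $x(\eta)$ by recursion on $\eta$. If $\eta=\eta_t$ for $t=(\vec\PP,F)$, and the set
\[
\{j_x(f)(\kappa)\mid f\in F\}
\]
has an upper bound in $j_x(\vec\PP)_\kappa$, let $x(\eta)$ be such a bound. Otherwise let $x(\eta)=0$. This is legitimate, because by the claim the set and the poset depend only on $x\rest\eta$.

Let $\U$ be the normal measure derived from $j_x$. Suppose that each $\PP_\alpha$ is $\alpha^{++}$-closed, and that $F$ is the range of a sequence of length less than $\kappa^{++}$ which is increasing modulo $\U$. The values $j_x(f)(\kappa)$ then form an increasing sequence in $j_x(\vec\PP)_\kappa$. This sequence belongs to $N$, where the poset is $\kappa^{++}$-closed, so it has an upper bound. Thus for $t=(\vec\PP,F)$, the ordinal $x(\eta_t)=j_x(c_{\eta_t})(\kappa)$ is an upper bound. In other words, $c_{\eta_t}$ represents an upper bound for $F$ in the ultraproduct.
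\end{proof}

\subsection{Reduced products in Radin extensions}\label{sec:reduced}

In this subsection $u$ is any measure sequence with $\len(u)>1$. We write $\kappa=\kappa_u$, and $\dot C$ is the $\RR_u$-name for $C_G$. The first lemma says that, from some point on, each coordinate of a condition in $\QQ(C_G)$ is read off from the part of $G$ below it by a ground model rule.

\begin{lemma}[Reading conditions]\label{lem:names}
Let $\dot r$ be an $\RR_u$-name for a member of $\QQ(\dot C)$. There is a sequence $\langle\rho_w\mid w\in S_u\rangle$ in $V$, with $\rho_w\in V_\kappa$ an $\RR_w$-name, such that for every generic $G$,
\[
\dot r^G(\kappa_w)=\rho_w^{G\rest w}\quad\text{for all sufficiently large }w\in M_G.
\]
\end{lemma}

\begin{proof}
Fix $w\in S_u$ and an inaccessible $\nu\in(\kappa_w,\kappa)$. The conditions in which $w$ is immediately followed by $\langle\nu\rangle$ form an open set, which we identify with $\RR_w\times\RR_u^{>\nu}$. They force that $\nu$ is the next point of $\dot C$ after $\kappa_w$, and hence that $\dot r(\kappa_w)$ is a bounded subset of $\nu\times\nu$.

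For $s\in\RR_w$ and $a\in\nu\times\nu$, let $\varphi(s,a)$ be the following statement in the forcing language of $\RR_u^{>\nu}$:
\[
\text{there is $t$ in the generic filter such that }(s,t)\Vdash\check a\in\dot r(\kappa_w).
\]
There are only $\nu$ such statements. By the Prikry property and the $\kappa$-completeness of $\F_u$, a single condition $t_{w,\nu}=\langle(u,A_{w,\nu})\rangle$ decides all of them. Define the $\RR_w$-name
\[
\rho_{w,\nu}=\{(\check a,s)\mid t_{w,\nu}\Vdash\varphi(s,a)\}.
\]
By the truth lemma for the product,
\begin{equation}\label{eq:read}
(s,t_{w,\nu})\Vdash\dot r(\kappa_w)=\rho_{w,\nu}\qquad\text{for every }s\in\RR_w.
\end{equation}
In particular, each $s$ is paired in $\rho_{w,\nu}$ with only boundedly many $a$. As $\RR_w\in V_\nu$, it follows that $\rho_{w,\nu}\in V_\nu$. By normality there are $X_w\in\U_u$ and $\rho_w\in V_\kappa$ such that $\rho_{w,\nu}=\rho_w$ for all $\nu\in X_w$.

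Let $A$ be the set of $v\in S_u$ such that $\kappa_v\in X_w$ whenever $\kappa_w<\kappa_v$, and $v\in A_{w,\nu}$ whenever $\kappa_w<\nu<\kappa_v$. This is a diagonal intersection, so $A\in\F_u$.

Given a generic $G$, choose $p\in G$ whose last set is contained in $A$. Let $w\in M_G$ lie above all members of $S_u$ that occur in $p$, and let $\nu$ be the next point of $C_G$ after $\kappa_w$. Then $\langle\nu\rangle\in M_G$, so $p$ has an extension in $G$ of the form $(s,t)\in\RR_w\times\RR_u^{>\nu}$. Since $\langle\nu\rangle\in A$, we have $\nu\in X_w$. Every member of $S_u$ that occurs in $t$, or belongs to one of its sets, lies in $A$ and above $\nu$, and hence lies in $A_{w,\nu}$. Thus $t\geq t_{w,\nu}$, and \eqref{eq:read} gives $\dot r^G(\kappa_w)=\rho_w^{G\rest w}$.
\end{proof}

\begin{lemma}[Distributivity]\label{lem:dist}
If $\U_u$ is ample, then $\RR_u$ forces that $\QQ(\dot C)/\bd$ is $\kappa^{++}$-distributive.
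\end{lemma}

\begin{proof}
For $w\in S_u$, let $\TT_w$ be the set of $\RR_w$-names in $V_\kappa$ for members of $\Col(\kappa_w^{++},\kappa)$, ordered by forced inclusion. Since $\kappa$ is inaccessible, every $\RR_w$-name for such a condition is equivalent to one in $V_\kappa$. Taking names for unions shows that $\TT_w$ is $\kappa_w^{++}$-closed.

For $\alpha<\kappa$, let $\PP_\alpha$ be the product of the $\TT_w$ with $\kappa_w=\alpha$. There are fewer than $\kappa$ factors, so $\PP_\alpha$ is an $\alpha^{++}$-closed poset of size at most $\kappa$. Put
\[
\TT=\prod_{w\in S_u}\TT_w=\prod_{\alpha<\kappa}\PP_\alpha,
\]
and order $\TT$ modulo $\U_u$. By ampleness, $\TT$ is $\kappa^{++}$-closed.

Each $\tau\in\TT$ gives a name $\dot q_\tau$ for a member of $\QQ(\dot C)$. For $w\in M_G$ and $\alpha=\kappa_w$, its value at $\alpha$ is $\tau_w^{G\rest w}$ if this belongs to $\Col(\alpha^{++},\alpha')$, and is $\emptyset$ otherwise. The first case holds for all sufficiently large $w$, by Fact~\ref{fact:radin}(3) applied to the set
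\[
\{v\in S_u\mid\tau_w\in V_{\kappa_v}\text{ whenever }\kappa_w<\kappa_v\}\in\F_u.
\]

\begin{claim}
Let $\tau\in\TT$.
\begin{enumerate}
\item[$(\aleph)$] If $\tau\leq\sigma$ in $\TT$, then $\Vdash\dot q_\tau\leq_\bd\dot q_\sigma$.
\item[$(\beth)$] If $\Vdash\dot q_\tau\leq_\bd\dot r$, then there is $\sigma\geq\tau$ in $\TT$ with $\Vdash\dot r\leq_\bd\dot q_\sigma$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
$(\aleph)$: The set $\{w\in S_u\mid\tau_w\leq\sigma_w\}$ belongs to $\F_u$, so it contains all sufficiently large $w\in M_G$.

$(\beth)$: Apply Lemma~\ref{lem:names} to $\dot r$. Let $\sigma_w\in\TT_w$ name $\rho_w$ if $\rho_w$ is a member of $\Col(\kappa_w^{++},\kappa)$ extending $\tau_w$, and name $\tau_w$ otherwise. Then $\tau_w\leq\sigma_w$ for every $w$. For any generic $G$, the first case holds for all sufficiently large $w\in M_G$. So $\dot q_\sigma^G$ and $\dot r^G$ eventually agree.
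\end{proof}

Let $\dot r$ name a condition, and let $\dot D_i$, for $i<\kappa^+$, name dense open subsets of $\QQ(\dot C)/\bd$. In $V$ we build an increasing sequence $\langle\tau^i\mid i\leq\kappa^+\rangle$ in $\TT$. Clause~$(\beth)$, applied to the sequence of empty names, gives $\tau^0$ with $\Vdash\dot r\leq_\bd\dot q_{\tau^0}$. Given $\tau^i$, apply $(\beth)$ to a name for an extension of $\dot q_{\tau^i}$ that lies in $\dot D_i$. This gives $\tau^{i+1}\geq\tau^i$ with $\Vdash\dot q_{\tau^{i+1}}\in\dot D_i$. At limit stages, including the last one, use the $\kappa^{++}$-closure of $\TT$.

Let $\sigma=\tau^{\kappa^+}$. By $(\aleph)$, it is forced that $\dot q_\sigma$ extends $\dot r$ in the reduced product and belongs to every $\dot D_i$.
\end{proof}

\subsection{Global failure of Galvin's property}

\begin{proof}[Proof of the Main Theorem]
Make $\kappa$ indestructible by Fact~\ref{fact:laver}. Add a Cohen subset of $\kappa^+$ and then one of $\kappa^{++}$, so that $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. Then force with the poset of Fact~\ref{fact:AS}, and finally with $\Add(\kappa,\kappa^{++})$. Call the resulting model $V$. All four steps are $\kappa$-directed-closed, so $\kappa$ is supercompact in $V$. The last step is $\kappa^+$-cc and has size $\kappa^{++}$. So in $V$ we still have $2^{\kappa^+}=\kappa^{++}$, and Galvin's property fails at $\kappa^+$ by Lemma~\ref{lem:preserve}.

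Let $j\colon V\to N$ be given by Lemma~\ref{lem:ample}, and let $\U$ be its derived normal measure. By Fact~\ref{fact:exist}, $u=u_j\rest\kappa^+$ is a measure sequence. Since $N$ is closed under $\kappa^{++}$-sequences, it contains $H(\kappa^{++})$, the measure $\U$, and a witness at $\kappa^+$. So $N$ agrees that $\U$ is ample and that Galvin's property fails at $\kappa^+$.

Let $A$ be the set of $w\in S_u$ such that Galvin's property fails at $\kappa_w^+$ and, if $\len(w)>1$, the measure $\U_w$ is ample. We have $\U_{u\rest\xi}=\U$ for $1<\xi<\kappa^+$. Hence $u\rest\xi\in j(A)$ for $0<\xi<\kappa^+$, which means that $A\in\F_u$.

Let $G\s\RR_u$ be generic with $\langle(u,A)\rangle\in G$, so that $M_G\s A$, and put $C=C_G$. By Fact~\ref{fact:radin}, in $V[G]$ the cardinal $\kappa$ is inaccessible and $C$ is a club whose non-limit points are inaccessible. We check the other two hypotheses of Lemma~\ref{lem:collapse}. Let $w\in M_G$ and $\alpha=\kappa_w$.
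\begin{enumerate}
\item[$(\aleph)$] Since $\RR_w$ is $\alpha^+$-cc, Galvin's property fails at $\alpha^+$ in $V[G\rest w]$.
\item[$(\beth)$] If $\alpha\in\acc(C)$, then $\len(w)>1$ and $\U_w$ is ample. Also $C_{G\rest w}=C\cap\alpha$. By Lemma~\ref{lem:dist} applied to $w$, the poset $\QQ(C\cap\alpha)/\bd$ is $\alpha^{++}$-distributive in $V[G\rest w]$.
\end{enumerate}
Both statements concern only sets of rank less than $\alpha'$, so by Fact~\ref{fact:radin}(4) they hold in $V[G]$. Now apply Lemma~\ref{lem:collapse} in $V[G]$.
\end{proof}

\section{Open problems}\label{sec:open}

Counting names with the help of Claim~\ref{claim:factor} shows that our model satisfies $2^{\aleph_{2\cdot\xi+1}}=\aleph_{2\cdot\xi+2}$ for all $\xi<\kappa$. By Galvin's theorem, the property therefore holds at every successor cardinal below $\kappa$ that the Main Theorem does not mention. The construction thus leaves open the following case of \cite[Question~6.1]{BGP}.

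\begin{question}
Can Galvin's property fail at all uncountable successor cardinals at once?
\end{question}

Supercompactness was used only to prepare the ground model and the embedding $j$. In view of \cite{BGGP}, one would like to know how little suffices for this method.

\begin{question}
Starting from a $(\kappa+2)$-strong cardinal, can one force that Galvin's property fails at $\kappa^+$ while some $(\kappa+2)$-strong embedding has an ample derived measure?
\end{question}

\appendix

\section{The arithmetic in the Abraham--Shelah theorem}\label{app}

We verify Fact~\ref{fact:AS} under the hypotheses stated there. The poset and the plan of the argument are those of \cite{AS}, and we claim no novelty for them.

Let $\lambda=\kappa^{++}$, and let $\mathbb{B}={}^{<\kappa}\kappa$. A \emph{term} is a nice $\mathbb{B}$-name for a closed bounded subset of $\kappa^+$ that contains no set of size $\kappa$ from $V$. There are $\kappa^+$ terms. A condition is a pair $(p,r)$ of functions on $\lambda$, where $p(\eta)\in\mathbb{B}$ is nonempty for fewer than $\kappa$ indices and $r(\eta)$ is a term that is nonempty for at most $\kappa$ indices. We let $(p,r)\leq(\bar p,\bar r)$ if, for every $\eta$, $p(\eta)\s\bar p(\eta)$ and $\bar p(\eta)$ forces that $\bar r(\eta)$ end-extends $r(\eta)$.

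Taking unions and adding suprema shows that the poset is $\kappa$-directed-closed. It has size $\lambda$, and it is $\lambda$-cc by the $\Delta$-system lemma and $2^\kappa=\kappa^+$. Hence there are only $\lambda^{\kappa^+}=\lambda$ nice names for subsets of $\kappa^+$. At each coordinate $\eta$ it adds a Cohen function $c_\eta$ and a club $E_\eta\s\kappa^+$.

\begin{claim}
Every $\kappa$-sequence of ordinals in the extension belongs to $V[\langle c_\eta\mid\eta\in a\rangle]$ for some $a\in V$ of size $\kappa$. In particular, $\kappa^+$ is preserved.
\end{claim}

\begin{proof}[Proof of claim]
Fix a name $\dot f$ for such a sequence and a condition $(p,r_0)$. Take $M\prec H(\theta)$ of size $\kappa$ and closed under ${<}\kappa$-sequences, containing these and the poset. Let $a=M\cap\lambda=\{\eta_k\mid k<\kappa\}$. Let $\langle(p_i,\xi_i)\mid i<\kappa\rangle$ list all pairs consisting of an extension of $p$ supported on $a$ and an ordinal below $\kappa$.

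We build $r_i\in M$ for $i<\kappa$, with $(\emptyset,r_i)$ increasing. Along the way we choose increasing ordinals $h_i\in M\cap\kappa^+$ such that $\Vdash r_i(\eta)\s h_i$ for all $\eta$. At limits take closures of unions. At step $i$, working in $M$, extend $(p_i,r_i)$ as follows. For each $k\leq i$, add the point $h_i$ to $r_i(\eta_k)$ and extend $p_i(\eta_k)$ to length greater than $i$. Then extend further to a condition $(\bar p_i,\bar r_i)$ deciding $\dot f(\xi_i)$. Let $r_{i+1}(\eta)$ name $\bar r_i(\eta)$ if $\bar p_i(\eta)\s c_\eta$, and name $r_i(\eta)$ otherwise. Finally, let $r_\kappa(\eta)$ name the closure of $\bigcup_{i<\kappa}r_i(\eta)$.

We check that $r_\kappa(\eta)$ is a term, for $\eta=\eta_k$. For $i\geq k$ it is forced that $r_\kappa(\eta)\cap h_i=r_i(\eta)$. Suppose that $s\Vdash\check X\s r_\kappa(\eta)$ with $|X|=\kappa$, and fix $i_0\geq k,\len(s)$. Then $|X\cap h_{i_0}|<\kappa$, so there are $i_1<\kappa$ and $\gamma\in X\cap[h_{i_0},h_{i_1})$. Choose $\nu<\kappa$ different from $\bar p_i(\eta)(\len(s))$ for all $i\in[i_0,i_1)$. Then $s^\frown\langle\nu\rangle$ forces $r_{i_1}(\eta)=r_{i_0}(\eta)$, and hence forces $\gamma\notin r_\kappa(\eta)$. This is a contradiction.

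So $(p,r_\kappa)$ is a condition extending $(p,r_0)$, and $(\bar p_i,r_\kappa)\geq(\bar p_i,\bar r_i)$ for all $i$. For each $\xi$, the set $\{\bar p_i\mid\xi_i=\xi\}$ is dense above $p$ in the Cohen forcing on the coordinates in $a$. Thus $(p,r_\kappa)$ forces that $\dot f$ can be computed from $\langle c_\eta\mid\eta\in a\rangle$.
\end{proof}

Let $E$ be a club in $\kappa^+$ in the extension, let $X$ consist of its first $\kappa$ elements, and take $a$ for $X$ as in the claim. Suppose that $E\s E_\eta$ for some $\eta\notin a$. Then $X\s\tau^{c_\eta}$ for some term $\tau$. By mutual genericity, some pair $(p,s)$, with $p$ supported on $a$ and $s\in\mathbb{B}$, forces that $\dot X$ has size $\kappa$ and is contained in $\tau$. Then $s$ forces that $\tau$ contains the ground model set
\[
\{\gamma\mid\text{some extension of $p$ forces }\gamma\in\dot X\},
\]
which has size at least $\kappa$. This is impossible. Hence $E$ is contained in at most $\kappa$ of the $E_\eta$, and $\langle E_\eta\mid\eta<\lambda\rangle$ is a witness at $\kappa^+$.

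\end{document}
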